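# First-order spin flop in quantum antiferromagnetic chains: a proof for large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state magnetization process of the spin-$S$ Heisenberg antiferromagnetic chain with easy-axis single-ion anisotropy $D$, where a first-order spin flop has been inferred from small clusters. We prove that it occurs in the infinite chain for every $-1<D<0$ and all sufficiently large finite $S$. The magnetization is exactly zero up to $H_c=2[|D|(2+D)S(S+1)]^{1/2}+O(1)$, where it jumps to $[|D|/(2+D)]^{1/2}S+O(\sqrt S)$. For weak anisotropy a jump exists as soon as $SD^2$ exceeds an absolute constant. The proof carries an energy barrier from one length scale to all larger ones and needs no gap in the flopped phase. The thresholds on $S$ are not evaluated, so the cases $S=\frac32$ and $2$ are not decided.

---

A field along the easy axis of an antiferromagnet can turn the Néel order abruptly into the perpendicular plane [1]. For classical spins this spin flop (SF) is a level crossing, at which the magnetization $m$ jumps. Whether the jump survives quantum fluctuations depends on the dimension and on the spin. The $S=\frac12$ $XXZ$ model shows it numerically in two and three dimensions [2], but the exactly solvable chain magnetizes continuously [3].

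For chains with single-ion anisotropy, Sakai found no jump at $S=1$ [4]. From rings of up to 14 sites for $S=\frac32$ and 12 sites for $S=2$, he concluded that there is one for $S\ge\frac32$ [5]. That work could not carry out the Maxwell construction, and it left open whether the jump always starts from $m=0$. It also anticipated that the SF region fills the classical one as $S\to\infty$. Similar numerical evidence exists for exchange anisotropy [6,7].

To our knowledge the jump has not been proved for this chain at any finite $S$, and the established methods do not reach it. Coherent-state bounds [8] fix the energy per site up to $O(S)$, which cannot distinguish a jump from a steep rise. Their combination with chessboard estimates [9] works at positive temperature, where a chain has no transition. Quantum Pirogov–Sinai theory [10] expands around finitely many gapped classical states, whereas the flopped states form a continuum. The recent bottleneck method [11] allows gapless phases but requires a macroscopic energy barrier, which a chain lacks. In this paper we show that a finite barrier is enough. As in the forbidden-gap arguments of classical statistical mechanics [12], we obtain the jump by excluding intermediate values of $m$.

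On a ring of even length $L$ the Hamiltonian is $\mathcal H=\sum_j\mathcal H_j$, with

$$\mathcal H_j=\mathbf S_j\cdot\mathbf S_{j+1}+\frac D2\left[(S^z_j)^2+(S^z_{j+1})^2\right]-\frac H2\left(S^z_j+S^z_{j+1}\right).\tag{1}$$

Let $E(L,M)$ be the lowest zero-field energy in the sector $\sum_jS^z_j=M$, and let $E_G=\min_M[E(L,M)-HM]$. The bulk magnetization $m(H)$ is minus the derivative of the concave function $\lim_LE_G/L$. We put $d=-D\in(0,1)$, $R=\sqrt{S(S+1)}$, and

$$z_0=\sqrt{\frac d{2-d}},\qquad h_0=2\sqrt{d(2-d)},\qquad h_1=2\sqrt{d(2+d)},\qquad H_*=h_0R .$$

The interval $|H-H_*|\le8/z_0$ will be called the *field window*.

**Theorem 1.** *For each $-1<D<0$ there are positive constants $S_0,L_0,c_0,C_0$ such that, for $S\ge S_0$, even $L\ge L_0$ and $H$ in the field window,*

$$E(L,M)-HM\ge E_G+c_0S\quad\text{if }M\ne0\text{ and }|M/L-z_0S|\ge C_0\sqrt S.\tag{2}$$

*Moreover, there is a field $H_c$ with $|H_c-H_*|\le4/z_0$ such that*

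$$m(H)=0\quad(0\le H<H_c),\qquad |m(H_c+0)-z_0S|\le C_0\sqrt S .$$

**Theorem 2.** *There is an absolute constant $C_1$ with the following property. If $-\frac12\le D<0$, $0<\alpha\le\frac14$ and $S\ge C_1/(\alpha D)^2$, then at some field $H_c$ with $|H_c-H_*|\le4/z_0$,*

$$m(H_c-0)\le\alpha z_0S,\qquad m(H_c+0)\ge(1-\alpha)z_0S .$$

We work in the basis of configurations $\sigma=(s_1,\dots,s_L)$ of the $S^z_j$. Functions of $\sigma$ are diagonal operators, and probabilities refer to this basis. A *hop* on bond $j$ changes $(s_j,s_{j+1})$ by $(\pm1,\mp1)$. We write

$$K=(\mathcal H-E_G)/S\ge0 .$$

The positive constants $C$ and $c$ may change from line to line. They are absolute until the end of the proof of Theorem 2. Under the hypotheses of either theorem we may assume $S\ge1$ and $0<H\le3S$ in the field window.

We begin with the energy of one bond. For $z=\cos\vartheta$ and $z'=\cos\vartheta'$, with $\vartheta,\vartheta'\in[0,\pi]$, set $a=\cos\frac{\vartheta+\vartheta'}2$ and $b=\cos\frac{\vartheta-\vartheta'}2$. Then $z,z'=ab\mp\sqrt{(1-a^2)(1-b^2)}$ in some order. The classical bond energy at the SF field, measured from its minimum, is

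$$\begin{aligned}w(z,z')&=zz'-\sqrt{(1-z^2)(1-z'^2)}-\tfrac d2(z^2+z'^2)-\tfrac{h_0}2(z+z')+1+d\\&=(2-d)(a-z_0b)^2+2d\,a^2(1-b^2).\end{aligned}\tag{3}$$

It vanishes only at the Néel points $(1,-1)$, $(-1,1)$ and at the flopped point $(z_0,z_0)$.

By the Schwarz inequality, the amplitudes of the two hops on bond $j$ add up to at most

$$T_j=\sqrt{(R^2-s_j^2)(R^2-s_{j+1}^2)}\le2S^2 .$$

A Hermitian matrix is bounded below by its diagonal minus its absolute off-diagonal row sums. With $w_j=w(s_j/R,s_{j+1}/R)$, this gives

$$\mathcal H_j\ge R^2(w_j-1-d)-\tfrac12(H-H_*)(s_j+s_{j+1}).\tag{4}$$

In particular $E_G/L\ge-(1+d)S^2-2S$ at $H=H_*$. Néel and flopped products of coherent states give $E_G/L\le-(1+d)S^2-z_0S(H-H_*)_+$, where $x_+=\max(x,0)$. A ground state with magnetization $M$ obeys $E_G(H)\ge E_G(H_*)-(H-H_*)M$. Hence

$$M/L\le\tfrac12z_0S\ \text{ at }H=H_*-4/z_0,\qquad M/L\ge\tfrac12z_0S\ \text{ at }H=H_*+4/z_0.\tag{5}$$

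The first lemma compares one bond with the *total* excitation energy, with an error independent of $L$.

**Lemma 1.** *For $|H|\le3S$, even $L\ge4$ and every $j$,*

$$\mathcal H-E_G\ge R^2w_j-\tfrac12(H-H_*)(s_j+s_{j+1})-CS.\tag{6}$$

*Proof.* Let $E_n^{\rm o}$ be the lowest eigenvalue of $\mathcal H_1+\dots+\mathcal H_n$ on an open chain of $n+1$ sites. This sequence is superadditive, so $E^{\rm o}_n\le ne$ with $e=\lim E^{\rm o}_n/n$. The Néel state gives $e\le-(1+d)S^2$.

Take an open-chain ground state with $n\ge2$. Measure each end spin in the coherent-state resolution of the identity, and replace it by the coherent state found. On average this multiplies terms linear in an end spin by $S/(S+1)$. It multiplies $(S^z)^2-R^2/3$ by $S(2S-1)/[(S+1)(2S+3)]$. These factors are the ratios of lower to upper symbols [8]. The energy thus changes by at most $CS$, so some state $|\Omega\rangle\otimes\psi\otimes|\Omega'\rangle$ has energy at most $E^{\rm o}_n+CS$.

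The end spins of this state are unentangled, and $\mathcal H_j$ is symmetric in its two sites. The state can therefore be joined to its mirror image, with an end spin shared, at no cost. Repeating this indefinitely gives $ne\le E^{\rm o}_n+CS$. Closing two copies with $n=L/2$ into a ring gives $E_G\le Le+2CS$.

Finally, $\mathcal H-\mathcal H_j$ is an open chain, so it is at least $(L-1)e-CS$. Thus $\mathcal H-E_G\ge\mathcal H_j-e-3CS$, and (4) completes the proof. ∎

By Lemma 1, an interface between the two phases is expensive if its position is prescribed. This does not yet give a jump, because an interface may be delocalized and a long ground state always contains virtual ones. We therefore average over increasing lengths.

Extend $s_j$ periodically to $j\in\mathbb Z$. Define a *height* by $\eta_j-\eta_{j-1}=s_j$ and $\eta_0\in\mathbb Z$, so that $\eta_{j+L}=\eta_j+M$. Fix an even integer $\ell_0$, put $\ell_k=2^k\ell_0$, and define

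$$X^{(-1)}(j)=\big((-1)^js_j,\ s_j,\ \eta_j\big),\qquad X^{(k)}(y)=\frac1{\ell_k}\sum_{i=0}^{\ell_k-1}X^{(k-1)}(y+i).$$

We call the three components $(N,\mu,\eta)$.

The weight of site $j$ in $X^{(k)}(y)$ vanishes unless $y\le j<y+2\ell_k$. Let $p_k(j-y)$ be this weight summed over the periodic images of $j$. For $\ell_k\le L$ we have $p_k\le1/\ell_k$. A hop on bond $j$ changes only $s_j$, $s_{j+1}$, $\eta_j$ and their images, each by one unit. It therefore changes every component of $X^{(k)}(y)$ and $X^{(k)}(y+1)$ by at most

$$u_j=\sum_{i=y,y+1}\big[p_k(j-i)+p_k(j+1-i)\big],\qquad u_j\le\frac4{\ell_k},\qquad\sum_{j=1}^Lu_j=4.\tag{7}$$

A *family of wells* is a set of concave functions $g_W\le1$ on $\mathbb R^3$ with three properties:

- the regions $\{g_W>0\}$, called wells, are disjoint;
- each $g_W$ has Lipschitz constant at most 8 in the maximum norm;
- the shift $\eta\to\eta+1$ permutes the family.

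Given such a family, define

$$G^{(k)}_y=\Big[\sup_W\min\big\{g_W(X^{(k)}(y)),\,g_W(X^{(k)}(y+1))\big\}\Big]_+,$$

$$\Gamma^{(k)}_y(\sigma)=\sum_{\sigma'}|K_{\sigma\sigma'}|\,\big[G^{(k)}_y(\sigma')-G^{(k)}_y(\sigma)\big]^2 .$$

Both are independent of the choice of $\eta_0$ and are $L$-periodic in $y$. If $G^{(k)}_y>0$ for consecutive values of $y$, disjointness forces all the corresponding points into one well. Concavity then gives

$$G^{(k+1)}_y\ge\min_{y\le y'<y+\ell_{k+1}}G^{(k)}_{y'}.\tag{8}$$

**Lemma 2.** *There are absolute constants $\ell_*$ and $C_*$ with the following property. Let $L\ge\ell_0\ge\ell_*$, $0<\tau\le1$ and $\beta>0$, and assume:*

*(a) For each $y$, every unit vector supported on $\{G^{(0)}_y\le\frac34\}$ has $\langle K\rangle\ge\tau$.*

*(b) If $\ell_k\le L$ and $Y$ is an interval of at most $2\ell_k$ integers, every unit vector with $\langle K\rangle\le1$ has $\langle\max_{y\in Y}\Gamma^{(k)}_y\rangle\le\beta/\ell_k$.*

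*Let $k$ be the largest index with $\ell_k\le L$. Consider the configurations whose points $X^{(k)}(y)$, $y\in\mathbb Z$, do not all lie in one well. Every unit vector supported on them has*

$$\langle K\rangle\ge\tau-C_*\beta(\log\ell_0)^2/\ell_0 .$$

*Proof.* Put $\delta_k=2^{-k/4}/10$, $t_0=\frac34$ and $t_{k+1}=t_k-\delta_k$. All the $t_k$ are positive. Suppose that $\langle K\rangle\ge\tau_k$ on each set $\{G^{(k)}_y\le t_k\}$, where $\tau_k\le1$. By (a) this holds for $k=0$ with $\tau_0=\tau$.

Let $Y$ be as in (b), and let $\varphi$ be a unit vector supported on $\{\min_{y\in Y}G^{(k)}_y\le t_{k+1}\}$. We claim that

$$\langle K\rangle_\varphi\ge\tau_{k+1}:=\tau_k-C\beta\lambda_k^2/\ell_k,\qquad\lambda_k=\delta_k^{-1}\log\big(1+\sqrt{2\ell_k}\big).\tag{9}$$

We may assume $\langle K\rangle_\varphi\le1$. On the support of $\varphi$ define, for $y\in Y$,

$$Z_y=\big(\exp[\lambda_k(t_k-G^{(k)}_y)]-1\big)_+,\qquad\chi_y=Z_y/|Z|,\qquad|Z|^2=\sum_{y\in Y}Z_y^2 .$$

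Some $Z_y$ is at least $\sqrt{2\ell_k}$. Hence $|Z|^2\ge|Y|$ and $\sum_y(Z_y+1)^2\le4|Z|^2$.

A hop changes $G^{(k)}_y$ by at most $32/\ell_k$, which is below $1/\lambda_k$ if $\ell_*$ is large. For configurations $\sigma,\sigma'$ related by a hop, it follows that

$$|Z_y(\sigma')-Z_y(\sigma)|\le3\lambda_k\,(Z_y(\sigma)+1)\,|G^{(k)}_y(\sigma')-G^{(k)}_y(\sigma)| .$$

Any two nonzero vectors satisfy $\big|Z/|Z|-Z'/|Z'|\big|\le2|Z-Z'|/|Z|$. Therefore, summing over $\sigma'$ in the support of $\varphi$,

$$\sum_{\sigma'}|K_{\sigma\sigma'}|\sum_y[\chi_y(\sigma')-\chi_y(\sigma)]^2\le C\lambda_k^2\max_{y\in Y}\Gamma_y^{(k)}(\sigma).\tag{10}$$

Since $\sum_y\chi_y^2=1$, we have the IMS localization identity [13]

$$\sum_y\langle\chi_y\varphi|K|\chi_y\varphi\rangle=\langle K\rangle_\varphi-\frac12\sum_{\sigma,\sigma'}\varphi(\sigma)^*K_{\sigma\sigma'}\varphi(\sigma')\sum_y[\chi_y(\sigma')-\chi_y(\sigma)]^2 .$$

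The left side is at least $\tau_k$, because $\chi_y\varphi$ is supported on $\{G_y^{(k)}\le t_k\}$. In the last term use $2|\varphi(\sigma)\varphi(\sigma')|\le|\varphi(\sigma)|^2+|\varphi(\sigma')|^2$, then (10) and (b). Its modulus is at most $C\beta\lambda_k^2/\ell_k$, which proves (9).

By (8), the bound (9) is the induction hypothesis at scale $k+1$. At the last scale $L<2\ell_k$, so we can take $Y=\{1,\dots,L\}$. The configurations in the statement have $\min_yG_y^{(k)}=0$, so (9) applies to them. The total loss is bounded using $\sum_k\lambda_k^2/\ell_k\le C(\log\ell_0)^2/\ell_0$. ∎

*Proof of Theorem 2.* Fix an even $\ell_0\ge\ell_*$ and take the two wells

$$g_1=\min\Big\{1,\ 2-\frac{2\mu}{\alpha z_0S}\Big\},\qquad g_2=\min\Big\{1,\ \frac2\alpha\Big(\frac\mu{z_0S}-1+\alpha\Big)\Big\}.$$

Their Lipschitz constant is $2/(\alpha z_0S)$, and $z_0\ge\sqrt{d/2}\ge d$. By (7) and $T_j\le2S^2$, condition (b) holds with $\beta=C/(\alpha^2dS)$.

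To check (a), note that $(s_j+s_{j+1})/2=Rab$, and that (3) gives $|a|\le\sqrt{w_j}+z_0$. In the field window, the second term on the right of (6) thus has modulus at most $\frac12R^2w_j+32/z_0^2+8R$. Hence

$$K\ge\tfrac12Sw_j-C.\tag{11}$$

Suppose $w\le(\xi d)^2$ with $\xi$ small. Then (3) gives $|a-z_0b|\le\xi z_0$ and $|a|\sqrt{1-b^2}\le\xi z_0$, so $b\sqrt{1-b^2}\le2\xi$. There are two cases:

(i) $b\le3\xi$. Then $ab/z_0=O(\xi)$ and $|z|,|z'|=1-O(\xi)$.

(ii) $\sqrt{1-b^2}\le3\xi$. Then $ab/z_0=1+O(\xi)$ and $z,z'=z_0+O(\xi)$.

Since $z_0\le1/\sqrt3$, two adjacent such bonds belong to the same case. Take $\xi=c\alpha$ with $c$ small. If all the bonds $y,\dots,y+\ell_0-1$ have $w_j\le(\xi d)^2$, then $G_y^{(0)}=1$. Averaging (11) over these bonds gives $\langle K\rangle\ge c\alpha^2d^2S-C$ on $\{G^{(0)}_y\le\frac34\}$.

For large $C_1$, Lemma 2 therefore applies with $\tau=1$ and gives a lower bound $\frac12$. The average of $\mu$ over $y=1,\dots,L$ is $M/L$. So no ground state in the field window has $\alpha z_0S\le M/L\le(1-\alpha)z_0S$.

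The ground-state magnetization is nondecreasing in $H$. By (5), it skips this interval at a field $H_c(L)$ within $4/z_0$ of $H_*$. Choose a subsequence along which $H_c(L)$ converges to some $H_c$. By concavity, $M/L\to m(H)$ wherever $m$ is continuous, and the theorem follows. ∎

Theorem 2 still allows a small magnetization below the jump. To exclude it we use the height. From now on $C$ and $c$ may depend on $d$, but not on $S$, $L$, $\ell_0$ or the parameter $\Lambda$ introduced below.

Let $\epsilon_j=(-1)^j$. The deviations from the two Néel states are $n_j^\pm=S\mp\epsilon_js_j$. Put

$$v_j=\min\Big\{n_j^++n_{j+1}^+,\quad n_j^-+n_{j+1}^-,\quad\frac{(s_j-z_0S)^2+(s_{j+1}-z_0S)^2}S\Big\}.$$

The three minima of (3) are nondegenerate in $(\vartheta,\vartheta')$. By compactness,

$$w\ge c\min\{2-z+z',\ 2+z-z',\ (z-z_0)^2+(z'-z_0)^2\}.$$

In the field window Lemma 1 therefore gives

$$v_j\le C(K+1).\tag{12}$$

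A bond with $v_j<cS$, for small $c$, has a definite *type* $+$, $-$ or SF, according to which entry attains the minimum. Adjacent such bonds have the same type.

If one end of bond $j$ has $n^\pm\le(1-z_0)S/2$, the other two entries in $v_j$ are at least $cS$. In that case

$$n^\pm_j+n^\pm_{j+1}\le Cv_j.\tag{13}$$

Also $R^2-s_j^2\le2S(n_j^\pm+1)$. Using (13) when it applies and $T_j\le2S^2$ otherwise, we get for either sign

$$T_j\le CS\big[\min(n_j^\pm,n_{j+1}^\pm)+v_j+1\big].\tag{14}$$

We next show that the Néel part of any low-energy state is locally the spin-wave vacuum. Take the sign $+$ and write $n_j=n_j^+$. Following Holstein and Primakoff [14], regard $n_j$ as the occupation number of an oscillator. Let $B_j$ be its annihilation operator for even $j$ and its creation operator for odd $j$, so that $[B_i,B_j^\dagger]=\epsilon_j\delta_{ij}$.

On sequences over $\mathbb Z$, let $\epsilon$ be multiplication by $\epsilon_j$ and let $(\Delta f)_j=f_{j-1}+f_{j+1}$. Define

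$$\kappa=2+2d,\qquad\omega=\sqrt{\kappa^2-\Delta^2},\qquad F=(\kappa-\Delta)/\omega .$$

The symbol of $\omega$ is $\sqrt{\kappa^2-4\cos^2q}$, which lies in $[h_1,\kappa]$. The kernels of $\omega$, $1/\omega$ and $F$ decay exponentially, and $\omega$ commutes with $\epsilon$.

Let $\gamma=\min\{1,(h_1-h_0)/2\}>0$, and let $P$ be the spectral projection of $K$ on $[0,\gamma]$. Put $r=\lfloor\min(\sqrt{\log S},L/4)\rfloor$ and $\mathcal N=\sum_{|j|\le r}n_j$. Let $\chi$ equal 1 for $\mathcal N\le S^{1/4}$, equal 0 for $\mathcal N\ge S^{1/2}$, and be linear in $\log\mathcal N$ in between.

**Lemma 3.** *Take any sequence of rings with $S,L\to\infty$ and $H$ in the field window, and unit vectors $\varphi=P\varphi$. Along a subsequence, the reduced density matrices of $\chi\varphi$ on every finite set of sites converge in trace norm. The limits are a fixed multiple $\zeta\in[0,1]$ of those of the centered Gaussian state with*

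$$\langle B_iB_j\rangle_0=0,\qquad\langle B_iB_j^\dagger\rangle_0=\tfrac12(F+\epsilon)_{ij},\qquad\langle B_j^\dagger B_i\rangle_0=\tfrac12(F-\epsilon)_{ij}.\tag{15}$$

*Proof.* Put $A_j=S_j^+/\sqrt{2S}$. For a finitely supported real sequence $f$, write $A(f)=\sum_jf_jA_j$, and similarly $B(f)$. The exact equation of motion is

$$[\mathcal H,S_j^+]=\sum_{i=j\pm1}(S_i^zS_j^+-S_i^+S_j^z)-d\,S_j^+(2S_j^z+1)-HS_j^+ .$$

Inserting $S_j^z=\epsilon_j(S-n_j)$ and $H/S=h_0+O(1/S)$ gives

$$[K,A(f)]=-A\big((h_0+\mathcal G)f\big)+\mathcal R(f),\qquad\mathcal G=(\kappa+\Delta)\epsilon,\qquad\mathcal G^2=\omega^2.\tag{16}$$

Here $\mathcal R(f)$ is a finite sum of terms $A_in_j/S$ and $A_j/S$ with bounded coefficients.

On the support of $\chi$, the occupation numbers in $[-r,r]$ are at most $\sqrt S$. Thus $\mathcal R(f)\chi$ and $(A_j-B_j)\chi$ have norm $O(S^{-1/4})$ for fixed $f$ and $j$. By (12) and (13), $\|(n_j+1)^{1/2}\chi P\|\le C$ for $|j|\le r$.

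We also need $\|A_j[K,\chi]P\|\to0$. Only $O(r)$ bonds $i$ contribute to $[K,\chi]$, and only where $S^{1/4}-2\le\mathcal N\le S^{1/2}+2$. There a hop has amplitude at most $C\sqrt{\mathcal N(v_i+1)}$ in $K$, by (13). It changes $\chi$ by at most $C/(\mathcal N\log S)$, and $A_j$ supplies a factor at most $C\sqrt{\mathcal N}$. Each hop maps distinct basis vectors to distinct ones. Since $\|(v_i+1)^{1/2}P\|\le C$ by (12), we obtain $\|A_j[K,\chi]P\|\le Cr/\log S\to0$.

All these estimates also hold with $A_j$, $B_j$ and $\mathcal R(f)$ replaced by their adjoints.

Define seminorms by $[f]=\limsup\|A(f)\chi P\|$ and $[f]'=\limsup\|A(f)^\dagger\chi P\|$. Both are at most $C\|f\|_1$, so they extend to $\ell^1$. With $x=\kappa+h_0$, the estimates above give

$$(K+x)A(f)\chi P=A(f)\chi PK+A\big((x-h_0-\mathcal G)f\big)\chi P+o(1)$$

in norm. Since $K\ge0$ and $\|PK\|\le\gamma$, this identity and its analogue for $A(f)^\dagger$ imply

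$$(x-\gamma)[f]\le[(x-h_0-\mathcal G)f],\qquad(x-\gamma)[f]'\le[(x+h_0+\mathcal G)f]'.\tag{17}$$

The projections $\Pi_\pm=(1\pm\mathcal G/\omega)/2$ are bounded on $\ell^1$. Apply the first inequality on the range of $\Pi_+$ and the second on the range of $\Pi_-$. The operators on the right become the convolutions $x-h_0-\omega$ and $x+h_0-\omega$. Their symbols lie between $0$ and $x-(h_1-h_0)<x-\gamma$. By Gelfand's formula, the spectral radius of a convolution on $\ell^1$ is the maximum modulus of its symbol. Iterating (17) therefore gives

$$[\Pi_+f]=[\Pi_-f]'=0 .$$

The bound on $\langle n_j\rangle$ makes the reduced density matrices of $\chi\varphi$ precompact in trace norm. Choose a diagonal subsequence, and let $\zeta=\lim\|\chi\varphi\|^2$. If $\zeta>0$, the normalized limit is a state with uniformly bounded $\langle n_j\rangle$. By lower semicontinuity of nonnegative quadratic forms, and continuity in $f\in\ell^1$, it is annihilated by all $B(\Pi_+f)$ and all $B(\Pi_-f)^\dagger$.

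Every Hermitian linear field is the sum of such an annihilator and its adjoint. The commutation relations then determine its characteristic function, which is Gaussian. In particular $\langle B(f)B(g)^\dagger\rangle_0=g\cdot\epsilon\Pi_+f$, and $\epsilon\Pi_+=(F+\epsilon)/2$. The other two relations in (15) follow in the same way. ∎

Reversing all spins exchanges the types $+$ and $-$, replaces $\eta$ by $-\eta$, and changes the sign of $h_0$ in (16). This only interchanges the two convolutions above, so the same vacuum describes type $-$.

In this vacuum the averaged height is pinned modulo integers. The quantity $Q_j=\eta_j+S\,\mathbf 1_{j\ \rm odd}$ is an integer, and $Q_j-Q_{j-1}=-\epsilon_jn_j$. Its average $\bar Q(y)$ over $y\le j<y+\ell_0$ equals the third component of $X^{(0)}(y)$ plus $S/2$. Modulo integers, $\bar Q(y)$ depends only on the $n_j$ in that interval. The operator $U(y)=\exp[2\pi i\bar Q(y)]$ is a twist operator of Lieb–Schultz–Mattis type, familiar from the theory of plateaus and of polarization [15].

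**Lemma 4.** *There is a number $\Theta$, depending only on $d$ and $\ell_0$, with the following property. In the state (15), with probability at least $1-C/\ell_0$, the values $\bar Q(0),\bar Q(1),\bar Q(2)$ all lie within $\frac18$ of one point of $\Theta+\mathbb Z$.*

*Proof.* By Wick's theorem, the covariance of $\epsilon_in_i$ and $\epsilon_jn_j$ is $\frac14(-1)^{i-j}(F_{ij}^2-\delta_{ij})$. It is an even, exponentially decaying function of $i-j$. Its sum over $j$ vanishes, because $F\epsilon F\epsilon=1$. Its Fourier transform is therefore at most $C(1-\cos q)$, and

$$\operatorname{Var}\Big(\sum_jf_j\epsilon_jn_j\Big)\le C\sum_j(f_{j+1}-f_j)^2 .$$

The difference $\bar Q(y')-\bar Q(y)$ is such a sum, with $\sum_j(f_{j+1}-f_j)^2\le2/\ell_0$. Its mean is zero, since $\langle n_j\rangle_0$ is independent of $j$ and $\ell_0$ is even. Hence

$$\big\langle(\bar Q(y')-\bar Q(y))^2\big\rangle_0\le C/\ell_0\quad\text{for all }y,y'.\tag{18}$$

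The Gaussian state has period two, and it is clustering because its covariance decays. Letting $y\to\infty$ through even values and using (18),

$$|\langle U(0)\rangle_0|^2=\lim\,\langle U(0)U(y)^\dagger\rangle_0\ge1-C/\ell_0 .$$

Let $2\pi\Theta$ be the argument of $\langle U(0)\rangle_0$. Then $\langle1-\cos2\pi(\bar Q(0)-\Theta)\rangle_0\le C/\ell_0$. Markov's inequality applied to this bound and to (18) proves the lemma. ∎

*Proof of Theorem 1.* Let $\Lambda\ge1$ and $\rho=\sqrt{\Lambda S}$. We take one flopped well and two ladders of Néel wells, labelled by $l\in\mathbb Z$:

$$g_{\rm SF}=\min\Big\{1,\ 2-\frac{|N|}\rho,\ 2-\frac{|\mu-z_0S|}\rho\Big\},$$

$$g_{\pm,l}=\min\Big\{1,\ 2-\frac{S\mp N}\Lambda,\ 2-8\Big|\frac S2\pm\eta-\Theta-l\Big|\Big\}.$$

They form a family of wells once $2\Lambda+2\rho<S$. Note that $S\mp N$ is the weighted average of $n_j^\pm$.

We first check (b). If a hop on bond $j$ changes $G_y^{(k)}$, consider the well that attains the larger of the two values.

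(i) If it is the flopped well, the change is at most $u_j/\rho$. Such hops contribute at most $2S\rho^{-2}\sum_ju_j^2\le C/\ell_k$ to $\Gamma^{(k)}_y$.

(ii) If it is a Néel well, the change is at most $8u_j$. Moreover, before the hop $S\mp N\le3\Lambda$ at both $y$ and $y+1$. By (7), this gives $\sum_ju_j\min(n_j^\pm,n_{j+1}^\pm)\le12\Lambda$. By (14), such hops contribute at most $C\Lambda/\ell_k+C\sum_ju_j^2v_j$.

As $y$ ranges over $Y$, the bonds with $u_j\ne0$ stay in a fixed set $I$ of at most $5\ell_k$ bonds. Thus

$$\max_{y\in Y}\Gamma_y^{(k)}\le\frac{C\Lambda}{\ell_k}+\frac C{\ell_k^2}\sum_{j\in I}v_j ,$$

and (12) gives (b) with $\beta=C\Lambda$.

For (a), translation by two sites reduces the problem to $y=0,1$. Take a sequence as in Lemma 3, with $\Lambda$ and $\ell_0$ fixed. By (12), the event

$$\mathcal E:\qquad\sum_{j=0}^{\ell_0}v_j\le\Lambda\ell_0$$

fails with probability at most $C/\Lambda$. On $\mathcal E$, for large $S$, all these bonds have the same type. If the type is SF, the Schwarz inequality gives $g_{\rm SF}=1$ at $y=0,1,2$. If it is $\pm$, then $S\mp N\le\Lambda$ there, and only the height remains to be controlled.

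Suppose the type is $+$ and $\chi<1$. Then some bond $j$ with $|j|\le r$ has $v_j\ge S^{1/4}/(2r+1)$. Otherwise all of these bonds would have type $+$, and $\mathcal N$ would be below $S^{1/4}$. By (12), this alternative has probability at most $Cr^2S^{-1/4}\to0$.

Where $\chi=1$, Lemmas 3 and 4 apply. Along a subsequence, the height condition fails there with limiting probability at most $C/\ell_0$. Type $-$ is treated in the same way. Consequently, along a subsequence,

$$\limsup\ \operatorname{Prob}_\varphi\big(G_y^{(0)}<1\big)\le C/\Lambda+C/\ell_0.\tag{19}$$

Now choose $\Lambda$, and then $\ell_0\ge\ell_*$, so large that the right side of (19) is below $\frac12$ and $C_*\beta(\log\ell_0)^2/\ell_0\le\gamma/4$. Since the sequence was arbitrary, there are $S_0$ and $L_0$ beyond which

$$\big\|\mathbf 1_{\{G_y^{(0)}<1\}}P\big\|^2\le\tfrac12$$

throughout the field window. A unit vector supported on $\{G_y^{(0)}\le\frac34\}$ then has at least half its weight at $K>\gamma$. This is (a) with $\tau=\gamma/2$.

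Lemma 2 gives $\langle K\rangle\ge\gamma/4$ on the configurations whose points $X^{(k)}(y)$ do not all lie in one well. If they all lie in the flopped well, averaging $\mu$ gives $|M/L-z_0S|<2\rho$. If they all lie in one Néel well, the averaged height is bounded on $\mathbb Z$. It increases by $M$ in each period, so $M=0$. This proves (2) with $c_0=\gamma/4$ and $C_0=2\sqrt\Lambda$.

Increase $S_0$ so that $C_0\sqrt S<z_0S/2$. By (2), (5) and monotonicity, the ground state jumps from $M=0$ to the flopped range at a field $H_c(L)$ within $4/z_0$ of $H_*$. For $0<H<H_c(L)$, monotonicity and spin reversal give $M=0$. The limit $L\to\infty$ is taken as in Theorem 2. ∎

For fixed $-1<D<0$ and large $S$, the beginning of the magnetization process is now determined. The plateau at $m=0$ ends with a jump, and no intermediate magnetized phase precedes it. This is the onset of type (b) in the classification of Ref. [5]. Every $D$ in the classical SF interval thus belongs to the quantum SF region once $S$ is large, as anticipated there. By (2), the intermediate sectors are already skipped on every even ring with $L\ge L_0$, so no extrapolation in size is involved. Theorem 2 shows in addition that the region with a jump extends at least to $|D|$ of order $S^{-1/2}$.

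The limits of these results should be stated. The constant $S_0$ comes from a compactness argument. The constant $C_1$ could be computed from the proof, but it would be large. The theorems therefore do not settle $S=\frac32$ or $2$, where the evidence remains numerical, and they do not apply to $S=1$ compounds such as CsNiCl$_3$. We have not treated $D\le-1$ or the correlation functions above $H_c$.

In summary, we have proved that the Heisenberg chain with easy-axis single-ion anisotropy has a first-order SF transition for every $-1<D<0$ and all sufficiently large finite $S$. The magnetization jumps from exactly zero. The critical field and the size of the jump agree with their classical values up to $O(1)$ and $O(\sqrt S)$, respectively.

---

[1] L. Néel, Ann. Phys. (Paris) **5**, 232 (1936).

[2] M. Kohno and M. Takahashi, Phys. Rev. B **56**, 3212 (1997).

[3] C. N. Yang and C. P. Yang, Phys. Rev. **151**, 258 (1966).

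[4] T. Sakai, Phys. Rev. B **58**, 6268 (1998).

[5] T. Sakai, *Spin flop in one-dimensional quantum antiferromagnets*, arXiv:cond-mat/9902281.

[6] T. Sakai and M. Takahashi, *Metamagnetism of antiferromagnetic XXZ quantum spin chains*, arXiv:cond-mat/9903404.

[7] F. Heidrich-Meisner et al., *Universal emergence of the one-third plateau in the magnetization process of frustrated quantum spin chains*, arXiv:cond-mat/0609555.

[8] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[9] M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[10] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[11] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[12] M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

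[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[14] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940). For the antiferromagnetic spin-wave vacuum see P. W. Anderson, Phys. Rev. **86**, 694 (1952).

[15] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997); R. Resta, Phys. Rev. Lett. **80**, 1800 (1998).
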